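\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.} }
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\title{Optimal Large Deviations for Hecke Walks in Higher Rank}
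\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khayutin bounded large deviations for a $p$-adic semisimple element acting on an $S$-arithmetic quotient by means of the $L^2_0$-norm of a Hecke operator. We show that in higher rank the true rate can exceed every bound of this kind, and we compute it.

We prove Bernstein inequalities for all bounded measurable functions on the state space. For $\SL_d(\Z[1/p])$, $d\geq4$, the best constant for rare events is the sum of the positive logarithmic eigenvalues of the acting element. It can be almost twice the spectral constant. For any simple group of rank at least two we obtain a constant that is valid for all ergodic actions. It is optimal on the congruence quotients of every split group outside types $A$ and $E_6$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

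\subsection{State Spaces and Averaging Operators}
Let $G=\mathbf G(\Q_p)$, where $\mathbf G$ is connected, simply connected, absolutely almost simple and of $\Q_p$-rank at least two. We let $G$ act on the left, ergodically and preserving measure, on a standard probability space $(Y,m)$. The main examples are the congruence quotients $Y=G_S/\Gamma$. Here $\mathbf G$ is defined over $\Q$, $S\supseteq\{\infty,p\}$ is a finite set of places, and $G_S=\prod_{v\in S}\mathbf G(\Q_v)$.

Fix a compact open subgroup $K<G$ and a semisimple $a\in G$ that generates an unbounded subgroup. Functions on the state space $X=K\backslash Y$, and subsets of it, are $K$-invariant measurable functions and subsets of $Y$. Put
\[
Tf(y)=\int_K f(aky)\dif k,\qquad S_n\varphi(y)=\sum_{i=0}^{n-1}\varphi(a^iy).
\]

\subsection{Large Deviations}
Suppose that $X$ has the Markov property (M) and that $\lambda=\|T\|_{L^2_0(X)}<1$. The main theorem of Khayutin \cite{Kh} says that for $\varphi\colon X\to[0,1]$ the measure of $\{S_n\varphi\geq n\eta\}$ decays with exponential rate at least
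\[
\tfrac1k D\big(\eta\,\|\,\lambda^k+(1-\lambda^k)m(\varphi)\big).
\]
Here $D$ is the binary relative entropy, and $k$ is any positive integer for which the second argument is at most $\eta$. For rare events, meaning $m(\varphi)\to0$, the best of these rates tends to $\eta\log(1/\lambda)$.

The optimal Hoeffding bound in terms of $\lambda$ is due to Le\'on and Perron \cite{LP} for reversible chains; see \cite{FJS} for general ones. It has the same limit, because a two-state chain attains it. For Bernstein inequalities in terms of a spectral gap see \cite{Le,JSF}. These methods therefore stop at the constant
\[
r_{\rm sp}=-\lim_{n\to\infty}\tfrac1n\log\|T^n\|_{L^2_0(X)},
\]
which in \cite{Kh} is bounded from below by Oh's theorem \cite{Oh}.

We ask for the true constant. Call $r>0$ \emph{admissible} if there is $C$ such that
\begin{equation}\label{eq:adm}
m\big(S_n\varphi\geq n(m(\varphi)+t)\big)\leq C\exp\left(-\frac{nt^2}{C\sigma^2+t/r}\right)
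\end{equation}
for all $\varphi\colon X\to[0,1]$, $t>0$ and $n\geq1$, where $\sigma^2$ is the variance of $\varphi$. Let $r_*$ be the supremum of the admissible $r$. The rate in \eqref{eq:adm} is quadratic for small $t$, without the logarithmic loss of \cite{Kh}. It is asymptotic to $rt$ as $\sigma^2/t\to0$. The lower tail is covered by $1-\varphi$.

\begin{main}\label{thm:A}
Let $d\geq4$, let $\Gamma<\SL_d(\Z[1/p])$ have finite index, and let $Y=(\SL_d(\R)\times\SL_d(\Q_p))/\Gamma$. Let $e^{t_1},\dots,e^{t_d}$ be the $p$-adic absolute values of the eigenvalues of $a$. Then for every $K$
\[
r_*=\sum_{i=1}^d\max(t_i,0).
\]
\end{main}

For $(t_i)=(1,\dots,1,1-d)\log p$ this is $(d-1)\log p$, whereas $r_{\rm sp}=\frac d2\log p$. Khayutin noticed this discrepancy when he compared his bound on escape of mass with the sharp bound of \cite{KKLM} for the real flow. For general real flows, $\sum\max(t_i,0)$ is the loss of entropy in the cusp \cite{Mor}. Those results concern the cusp alone. Theorem~\ref{thm:A} says that for the Hecke walk no small measurable set traps orbits at a better exponential rate than the cusp does.

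For general $G$, let $\fg=\bigoplus\fg_\alpha$ be the root decomposition for a maximal split torus $A$ adapted to $a$, and write roots additively (\S\ref{sec:standing}). For a subalgebra $\fh\supseteq\mathfrak a=\operatorname{Lie}A$ set
\[
\delta^\pm(\fh)=\sum_{\pm\alpha(a)>0}|\alpha(a)|\dim(\fg_\alpha/\fh\cap\fg_\alpha),
\qquad
\kappa(a)=\min_{\mathfrak a\subseteq\fh\neq\fg}\frac{\delta^+(\fh)+\delta^-(\fh)}2 .
\]

\begin{main}\label{thm:B}
\emph{(a)} For every ergodic action of $G$, every $r<\kappa(a)$ is admissible. The constant $C$ depends only on $G$, $K$, $a$ and $r$.

\emph{(b)} Let $Y$ be a congruence quotient of a $\Q$-split group. Then $r_*=\kappa(a)$ unless $\mathbf G$ has type $A$ or $E_6$. In these types equality holds if the split part of $a$ is conjugate to its inverse.
\end{main}

Neither theorem assumes that $a$ is regular or that $X$ has property (M). The table gives some values, with $a$ dominant. The last two rows come from comparing the maximal closed sets of roots; for $G_2$, $\alpha$ is the short simple root and $\beta$ the long one.
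\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{split group}&\text{constant in \cite{Kh}}&r_*\\ \hline
\SL_d,\ d\geq4&\frac12\sum_i|t_i-\operatorname{median}(t)|&\frac12\sum_i|t_i|\\
\mathbf{Spin}_{2n},\ n\geq5&t_1+\dots+t_{\lfloor n/2\rfloor}&t_1+\dots+t_{n-1}\\
G_2&(2\alpha+\beta)(a)&(\frac72\alpha+2\beta)(a)
\end{array}
\]
Better spectral information would not give these results. For $\SL_d$ the middle column equals $r_{\rm sp}$, since Eisenstein series attain it. For $G_2$ the residual representation of \cite[Appendix III]{La} forces $r_{\rm sp}\leq(3\alpha+2\beta)(a)$.

Some cases remain open. We do not determine $r_*$ for general $a$ in $\SL_3$ or $E_6$, and we claim no optimality for non-split groups. The constant $C$ is ineffective in Theorem~\ref{thm:B} and depends on $\Gamma$ in Theorem~\ref{thm:A}. We do not know whether the lower bound in Theorem~\ref{thm:A} holds for every ergodic action of $\SL_d(\Q_p)$.

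\subsection{Effective Rigidity and Non-Escape of Mass}
As in \cite{Kh}, large deviations control measures of high entropy.

\begin{main}\label{thm:C}
Let $Y$ be a congruence quotient and let $r$ be admissible with constant $C$. For every $a$-invariant probability measure $\mu$ and every Borel $\varphi\colon X\to[0,1]$,
\[
|\mu(\varphi)-m(\varphi)|\leq\sigma\sqrt{C\,(h_m(a)-h_\mu(a))}+\frac{h_m(a)-h_\mu(a)}r .
\]
In particular, the singular part of the image of $\mu$ in $X$ has mass at most $(h_m(a)-h_\mu(a))/r_*$. A weak-$*$ limit of invariant probability measures of entropy at least $h$ has mass at least $1-(h_m(a)-h)/r_*$.
\end{main}

The exponent in \cite{Kh} is $1/2-\eps$. The exponent $1/2$ is known for smooth functions on compact $p$-adic quotients \cite{Ru} and on real quotients \cite{KM}. The latter paper also proves sub-Gaussian large deviations, with a constant depending on the function.

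\subsection{Methods}
For Theorem~\ref{thm:A}, the only part of the spectrum that decays too slowly consists of Siegel transforms. We show that a Siegel transform can concentrate on a small set only because of a few vectors of the lattice or a few vectors of its dual. This resembles the dichotomy for Grassmann graphs in \cite{KMS}. We measure the two effects in dual $L^q$-norms, and the Hausdorff--Young inequality keeps them from reinforcing each other.

For Theorem~\ref{thm:B} we replace $\lambda$ by the norm of $T$ on small sets, a form of the tail norm of \cite{GW}. If this norm is too large, we construct a measure of high entropy on a compact $G$-space without $G$-invariant measures. The high entropy method of Einsiedler and Katok \cite{EK} rules this out. Averaging over a torus to gain extra invariance is familiar from the Zimmer program \cite{BFH,ABZ}.

\section{Averaging Operators}

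\subsection{Standing Assumptions}\label{sec:standing}
Choose a maximal torus containing $a$, and let $A$ be a maximal split torus containing its split part. Let $\Phi$ be the set of roots, and let $\Lambda<A$ be the group of values at $p$ of cocharacters. For some $k\geq1$ we can write $a^k=a_0c$ inside the chosen torus, with $a_0\in\Lambda$ and $c\in K$. We call $a_0$ the split part and put $\alpha(a)=\frac1k\log|\alpha(a_0)|_p$.

\begin{lem}\label{lem:reduce}
\emph{(a)} If $kr$ is admissible for $a_0$ and all sufficiently small compact open subgroups, then $r$ is admissible for $a$ and $K$.

\emph{(b)} Let $K'$ be compact open. Suppose that there are $K'$-invariant sets $E$ of arbitrarily small measure such that
$m(a_0^iy\in E\text{ for }0\leq i<n)\gg_E e^{-nkr}$ for infinitely many $n$. Then $r_*\leq r$.
\end{lem}
\begin{proof}
(a) The function $\frac1kS_k\varphi$ has mean $m(\varphi)$ and variance at most $\sigma^2$. It is invariant under $\bigcap_{0\le i<k}a^{-i}Ka^i$, which contains $c$. Its Birkhoff sums for $a_0$ are thus $\frac1kS_{kn}\varphi$. Fewer than $k$ leftover terms only affect $C$.

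(b) The set $E'=K\bigcup_{0\leq i<k}a^iE$ has measure $O(m(E))$, and the points in question have $S_{kn}1_{E'}=kn$. Apply \eqref{eq:adm} to $1_{E'}$ with $t=1-m(E')$. Let $n\to\infty$ and then $m(E)\to0$.
\end{proof}

Until \S\ref{sec:rigidity} we therefore assume $a\in\Lambda$. We also take $K=\exp(p^j\fg^\circ)$, where $\fg^\circ$ is a sum of lattices in the weight spaces and $j$ is large. Let $U^+$ and $U^-$ be the unipotent groups expanded and contracted by $a$. Then $K=K^+K^0K^-=K^-K^0K^+$, where $K^\pm=K\cap U^\pm$ and $K^0$ commutes with $a$. Moreover $a^{\mp1}K^\pm a^{\pm1}\subset K^\pm$.

\subsection{Property (M)}
A function of the states $Ka^iy$, $i\leq0$, is invariant under $K^+K^0$. A function of the states with $i\geq0$ is invariant under $K^0K^-$. Averaging over one of these groups and then over the other is averaging over $K$. So the past and the future are independent given $Ky$, and $(Ka^iy)_i$ is a stationary Markov chain with transition operator $T$. This is the content of property (M) in \cite{Kh}.

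Let $\Pi f=\int f\dif m$. The uniform decay of matrix coefficients \cite{Oh} gives $\|T^n-\Pi\|\ll e^{-cn}$ on $L^2(X)$. The implied constant and $c>0$ do not depend on $Y$.

\section{Large Deviations}
We identify functions with multiplication operators.

\subsection{The Norm on Small Sets}
The next statement holds for any stationary Markov chain.

\begin{prop}\label{prop:bernstein}
Suppose that $\|T^N-\Pi\|\leq\frac18$, and that $\|T^N1_E\|\leq\frac18e^{-rN}$ whenever $m(E)\leq m_0$. Then $r$ is admissible, with $C$ depending only on $r$, $N$ and $m_0$.
\end{prop}
\begin{proof}
Let $\psi=\varphi-m(\varphi)$, $0\leq u\leq rN$, $w=e^{u\psi}$ and $Z_j=\int(T^Nw)^j1\dif m$. We claim that $Z_j\leq\exp(Cju^2\sigma^2)$.

Since $Z_j\leq e^{jrN}$, we may assume that $u\sigma$ is small. Then $\|w-1\|_2\leq e^{rN}u\sigma$ is small, and so is the measure of $E=\{w>2\}$. Hence $B=(T^N-\Pi)w$ satisfies
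\[
\|B\|\leq\tfrac28+e^{rN}\big(\tfrac18e^{-rN}+m(E)^{1/2}\big)\leq\tfrac12 .
\]
Iterating $T^Nw=\Pi w+B$ gives $(T^Nw)^j1=\sum_{k=0}^jZ_{j-k}B^k1$, so that
\[
Z_{j+1}=\sum_{k=0}^jZ_{j-k}\int wB^k1\dif m .
\]
For $k\geq1$ the function $B^k1=B^{k-1}(T^N-\Pi)(w-1)$ has mean zero. Thus $|\int wB^k1|\leq2^{-k}\|w-1\|_2^2$. As $\int w\geq1$, induction gives $Z_j\leq(\int w+\|w-1\|_2^2)^j$. This proves the claim.

H\"older's inequality over the residue classes modulo $N$ now gives
\[
\int e^{\theta S_n\psi}\dif m\leq e^{rN}\exp(C'n\theta^2\sigma^2)\qquad(0\leq\theta\leq r).
\]
Markov's inequality with $\theta=t/(2C'\sigma^2+t/r)$ yields the rate $t^2/(4C'\sigma^2+t/r)$.
\end{proof}

Since $\|T^N1_E\|\leq\|T^N-\Pi\|+m(E)^{1/2}$, we recover $r_*\geq r_{\rm sp}>0$.

\subsection{Amplification}

\begin{prop}\label{prop:amplify}
Suppose that $Y$ carries an action that commutes with $G$ and is mixing of all orders. Suppose that for every $\eps>0$ there are $m_0>0$ and $C_0\geq1$ such that
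\begin{equation}\label{eq:rare}
\int e^{rS_n1_E}\dif m\leq C_0e^{\eps^2n}\qquad\text{for all }n\text{ and all }E\subset X\text{ with }m(E)\leq m_0 .
\end{equation}
Then $r_*\geq r$.
\end{prop}
\begin{proof}
Fix a small $\eps$.

\step{Sets} We show that for integers $s\geq\max(1,2nm(E)/m_0)$,
\begin{equation}\label{eq:sets}
m(S_n1_E\geq s)\leq2C_0\exp\big(-((1-\eps)r-2\eps)s\big).
\end{equation}
We may assume $s\leq n$. Put $k=\lceil\eps n/s\rceil$, so that $km(E)\leq m_0$. Take independent points $y_1,\dots,y_k$, each conditioned on $S_n1_E\geq s$. Shift the set of the first $s$ times at which $y_l$ visits $E$ by $\tau_l$, where the $\tau_l$ are independent and uniform in $\{0,\dots,n-1\}$. The expected total size of the pairwise intersections is at most $\binom k2s^2/n\leq\eps ks/2$. So for some fixed shifts the union has at least $(1-\eps)ks$ elements with probability at least $\frac12$.

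By multiple mixing, there are $g_l$ commuting with $G$ such that the first $n$ steps of the itineraries of the points $a^{\tau_l}g_ly$ are as close to independent as we wish. Applying \eqref{eq:rare} to $\bigcup g_l^{-1}E$ and the time $2n$ gives
\[
\tfrac12\,m(S_n1_E\geq s)^k\leq C_0\exp\big(2\eps^2n-(1-\eps)rks\big).
\]
Since $\eps n\leq ks$, this proves \eqref{eq:sets}.

\step{Functions} Let $r_1>0$ be admissible with constant $C_1$, and let $C_2$ be large. For $t\leq C_2\sigma^2$, the inequality for $r_1$ implies \eqref{eq:adm} with $C=C_1+C_2/r_1$.

Suppose $t>C_2\sigma^2$. Let $\psi'$ be the truncation of $\psi=\varphi-m(\varphi)$ to $[-\eps^2,\eps^2]$, and let $E=\{\psi>\eps^2\}$. Then $\psi\leq\psi'+1_E$, and both $m(E)$ and $|m(\psi')|$ are at most $\eps^{-4}\sigma^2$. If $S_n\psi\geq nt$, then
\[
S_n1_E\geq(1-2\eps)nt\qquad\text{or}\qquad S_n\psi'\geq n(m(\psi')+\eps t).
\]
By \eqref{eq:sets} the first event has measure $\ll e^{-(r-O(\eps))nt}$. Rescaling $\psi'$ bounds the measure of the second by
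\[
C_1\exp\left(-\frac{n\eps^2t^2}{C_1\sigma^2+2\eps^3t/r_1}\right)\leq C_1e^{-rnt}.\qedhere
\]
\end{proof}

\section{Walks on the Space of Lattices}
We prove Theorem~\ref{thm:A}. Let $d\geq4$, let $a$ be diagonal with $t_1\geq\dots\geq t_d$, and put $\omega=\sum\max(t_i,0)$. For now $\Gamma=\SL_d(\Z[1/p])$. Let $K_0=\SL_d(\Z_p)$. The map
\[
y=(g_\infty,g_p)\Gamma\longmapsto x(y)=\{g_\infty v: v\in\Z[1/p]^d,\ g_pv\in\Z_p^d\}
\]
identifies $X_0=K_0\backslash Y$ with the space of unimodular lattices in $\R^d$. The Hecke operators on $X_0$ are $T_gf(y)=\int_{K_0}f(gky)\dif k$.

\subsection{Siegel Transforms}
All functions on $\R^d$ will be real and even, so the Fourier transform is an involution. With $x^*$ the dual lattice, put
\[
\theta\phi(x)=\sum_{v\in x\setminus0}\phi(v),\qquad\Theta\phi=\theta\phi-\int\phi,\qquad\tilde\Theta\phi(x)=\Theta\phi(x^*).
\]
Poisson summation says that $\Theta\phi=\tilde\Theta\hat\phi$. The formula of Siegel and Rogers \cite{Ro} says that for $l<d$ and Schwartz functions $\phi_i$,
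\begin{equation}\label{eq:rogers}
\int_{X_0}\prod_{i=1}^l\sum_{v\in x}\phi_i(v)\dif m(x)=\sum_W\int_{\R^d\otimes W}\phi_1\otimes\dots\otimes\phi_l ,
\end{equation}
with absolute convergence. Here $W$ runs over the subspaces of $\Q^l$, and $\Z^d\otimes(W\cap\Z^l)$ has covolume one. Replacing each inner sum by $\Theta\phi_i$ subtracts $\phi_i(0)+\hat\phi_i(0)$ from it. By inclusion--exclusion, this removes every $W$ that lies in a coordinate hyperplane or contains a coordinate axis.

The case $l=1$ gives $\int\theta\phi\dif m=\int\phi$. The case $l=2$ shows that $\Theta$ extends to $L^2$, with
\[
\cZ:=\Theta^*\Theta=\tilde\Theta^*\tilde\Theta=\frac2{\zeta(d)}Z^*Z,\qquad Z\phi=\sum_{n\geq1}\phi(n\,\cdot).
\]
Thus $\cZ$ commutes with the Fourier transform. By M\"obius inversion it is bounded and invertible on $L^s$ for $\frac d{d-1}<s<d$. So $\cH=\Theta(L^2)$ is closed, and the projection of $u$ to $\cH$ is $\Theta Ju$, where
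\begin{equation}\label{eq:J}
Ju=\cZ^{-1}\Theta^*u,\qquad\widehat{Ju}=\cZ^{-1}\tilde\Theta^*u .
\end{equation}
The operators $\Theta^*$ and $\tilde\Theta^*$ are bounded on $L^2$ and on $L^\infty$. Hence both maps in \eqref{eq:J} are bounded on $L^s$ for $2\leq s<d$.

Let $\xi$ be uniform on the unit sphere of $\Q_p^d$. If $v$ is primitive in $x(y)$, the primitive vector on the same ray in $x(gky)$ is distributed like $\|g\xi\|v$. Therefore, for diagonal $g$,
\begin{equation}\label{eq:hecke}
T_g\theta=\theta D_g,\quad T_g\Theta=\Theta D_g,\quad\tilde\Theta^*T_g=D_g^*\tilde\Theta^*,
\qquad D_g\phi(v)=\E\,\phi(\|g\xi\|v).
\end{equation}
The third identity holds because $x\mapsto x^*$ exchanges $T_g$ and $T_{g^{-1}}=T_g^*$.

\subsection{The Rest of the Spectrum}
Let $\cH^\perp$ be the complement of $\cH$ in $L^2_0(X_0)$, and let $b=\operatorname{diag}(p^{-1},1,\dots,1,p)$.

\begin{lem}\label{lem:spectrum}
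On $\cH^\perp$ we have $\|T_{a^N}\|\ll N^{O(1)}e^{-\omega N}$ and $\|T_{b^j}\|\ll p^{-7j/4}$.
\end{lem}
\begin{proof}
We use the spectral decomposition for $\mathbf{GL}_d$ \cite{La,MW}. Its components are indexed by lists of pairs $(\pi_i,n_i)$, where $\pi_i$ is unitary cuspidal on $\mathbf{GL}_{d_i}$ and $\sum d_in_i=d$. On $X_0$ all $\pi_i$ are unramified at the finite places. The component with $n_1=d$ consists of the constants.

The component with $n_1=d-1$ is spanned by wave packets of the Eisenstein series $\sum_{v\text{ primitive}}f(v)$, where $f$ is even and homogeneous of degree $-s$, continued to $\operatorname{Re}s=d/2$. It equals $\cH$. Indeed, Mellin inversion writes $\theta\phi$ as an integral of such series times $\zeta(s)$, and moving the contour to $\operatorname{Re}s=d/2$ picks up only the residue $\int\phi$.

So on $\cH^\perp$ all $n_i\leq d-2$. Let $\nu_1\geq\dots\geq\nu_d$ be the real parts of the Satake exponents at $p$. They form strings $z+\{\frac{1-n_i}2,\frac{3-n_i}2,\dots,\frac{n_i-1}2\}$, where $z$ runs over the real exponents of $\pi_{i,p}$. These $z$ are symmetric about $0$ and satisfy $|z|<\frac12$ \cite{JS}. If $d_i=2$, then $|z|\leq\frac7{64}$ \cite{KS}. The standard estimate for spherical functions bounds the eigenvalue of $T_{a^N}$ by a constant times
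\[
N^{O(1)}\exp\Big(-N\sum_{k=1}^{d-1}c_k(t_k-t_{k+1})\Big),\qquad c_k=\frac{k(d-k)}2-\nu_1-\dots-\nu_k .
\]

Let $d\geq5$. Two strings of length $n$ centred at $\pm z$ are majorized by the two centred at $\pm\frac12$. The latter form centred strings of lengths $n-1$ and $n+1\leq d-2$. Hence $\nu$ is majorized by a union of centred strings of lengths at most $d-2$, and so by the union of those of lengths $d-2$ and $2$. This gives $c_k\geq\min(k,d-k,\frac d2-1)$.

For $d=4$ we have $\nu_1\leq\frac12+\frac7{64}$ and $\nu_1+\nu_2\leq1$. So $c_1=c_3\geq\frac{57}{64}$ and $c_2\geq1$.

In all cases $c_1+c_{d-1}>\frac74$, which gives the bound for $b$. Also $c_k\geq k(d-k)/d$. This is the value of the sublinear function $t\mapsto\sum\max(t_i,0)$ at the $k$-th fundamental coweight, which gives the bound for $a$.
\end{proof}

\subsection{Concentration of Siegel Transforms}

\begin{lem}\label{lem:L3}
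We have $\|\Theta\phi\|_3\ll\|\phi\|_2+\|\phi\|_3+\|\hat\phi\|_3$.
\end{lem}
\begin{proof}
By cutting off and mollifying, we may assume that $\phi$ is a Schwartz function. Then $F=\Theta\phi$ lies in $L^3$. Formula \eqref{eq:rogers} computes $\int F^3$, and we use the positivity of Hecke operators to pass to $\int|F|^3$.

\step{The third moment} For $l=3$ the remaining subspaces in \eqref{eq:rogers} are the lines $\Q n$ and the planes $n^\perp$, where $n\in\Z^3/\pm$ is primitive and has no zero entry. Fourier inversion on the planes gives
\[
\int\prod_{i=1}^3\Theta\phi_i\dif m=\sum_n\Big(\int\prod_i\phi_i(n_iv)\dif v+\int\prod_i\hat\phi_i(n_iv)\dif v\Big).
\]
Since $\sum|n_1n_2n_3|^{-d/3}<\infty$, H\"older's inequality and \eqref{eq:J} give
\begin{equation}\label{eq:third}
\Big|\int F^2F'\dif m\Big|\ll\big(\|\phi\|_3^2+\|\hat\phi\|_3^2\big)\|F'\|_3\qquad(F'\in\cH_3).
\end{equation}
Here $\cH_3$ is the closure in $L^3$ of the image of the Schwartz space under $\Theta$.

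\step{The space $\cH_3$} We claim that $\cH\cap L^s\subset\cH_3$ for $3<s<4$. If $\Theta\psi\in L^s$, then $\psi,\hat\psi\in L^s$ by \eqref{eq:J}. We may convolve with a bump function on $\SL_d(\R)$. The new value at $v$ is the pairing of $\psi$ with an $L^1$-normalized bump at scale $|v|$. H\"older's inequality, on either side of the Fourier transform, then gives
\[
|v|^{j}|\nabla^j\psi(v)|\ll_j\min\big(|v|^{-d/s},|v|^{-d+d/s}\big).
\]
For $\phi_0$ in a bounded set of Schwartz functions and $R\leq1$, formula \eqref{eq:rogers} applied to a positive majorant gives $\|\Theta(\phi_0(\cdot/R))\|_3\ll R^{d/3}$. Split $\psi$ into smooth dyadic pieces $\psi_R$ supported where $|v|\asymp R$. Using $\Theta\psi_R=\tilde\Theta\hat\psi_R$ when $R>1$, we get
$\|\Theta\psi_R\|_3\ll\min(R,R^{-1})^{d/3-d/s}$. This is summable, which proves the claim.

\step{An almost positive operator onto $\cH$} By \eqref{eq:hecke}, $T_{b^j}$ acts on $\cH$ by the Mellin multiplier $\lambda_j(s)=\E\|b^j\xi\|^{-s}$, where $\operatorname{Re}s=d/2$. Put $z=p^{-s}$, so that $\bar z=p^{s-d}$. We integrate $\|b^jv\|^{-s}$ over $\Z_p^d$, once radially and once by level sets. This gives
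\[
p^j\lambda_j(s)=\frac{|1-z|^2}{1-p^{-d}}\sum_{k\in\Z}z^k\min(p^j,p^k)\min(1,p^k)^{d-2}\min(1,p^{k+j}).
\]
The right side equals $c\,|1-z|^2/|1-pz|^2+O(p^{-j(d/2-1)})$, with $c>0$.

Let $\cR_j=p^j(T_{b^j}-\Pi)$. By the last formula and Lemma~\ref{lem:spectrum}, $\cR_{j+1}-\cR_j$ has norm $\ll p^{-3j/4}$ on $L^2$. Its norm on $L^\infty$ is $\ll p^j$. By interpolation, $\cR_j$ converges in norm on $L^s$, for $2\leq s<\frac72$, to an operator $\cR$ with values in $\cH$. The previous step shows that $\cR$ maps $L^\infty$, and hence $L^3$, into $\cH_3$.

The function $\lambda_1$ is a linear combination of $1$ and $p^{\pm s}$. It is real on $\operatorname{Re}s=d/2$ because $T_b$ is self-adjoint, and $\lambda_1(0)=1$. So $1-\lambda_1$ is a nonzero multiple of $|1-z|^2$. As $|1-pz|^2$ is an affine function of $|1-z|^2$, the inverse of $\cR$ on $\cH$ has the form $c'+c''(1-T_b)^{-1}$. This is bounded on $L^2_0$ and on $L^3_0$. Indeed, the powers of $\frac12(1+T_b)$ decay exponentially there, by the spectral gap and interpolation.

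\step{Conclusion} We can thus write $F=\cR g$ with $\int g=0$, $\|g\|_2\ll\|F\|_2$ and $\|g\|_3\ll\|F\|_3$. Positivity of $T_{b^j}$ gives $|\cR_jg|\leq\cR_j|g|+p^j\|g\|_1$. For a fixed large $j$ it follows that
\[
|F|\leq\cR|g|+p^j\|g\|_1+e,\qquad\|e\|_3\leq\tfrac12\|F\|_3 .
\]
Multiply by $F^2$, integrate, and apply \eqref{eq:third} with $F'=\cR|g|$. We obtain
$\|F\|_3^3\ll(\|\phi\|_3^2+\|\hat\phi\|_3^2)\|F\|_3+\|F\|_2^3$, which proves the lemma.
\end{proof}

\subsection{A Contracted Norm}
The distribution of $S_n1_E$ is the same for $a$ and $a^{-1}$. So we may assume that $t_k\geq0\geq t_{k+1}$ for some $k$ with $d/2\leq k\leq d-1$. Then $\|a^N\xi\|^k\geq e^{\omega N}|\xi_1\cdots\xi_k|_p$, and hence
\[
\E\|a^N\xi\|^{-(1-\eps)k}\ll_\eps e^{-(1-\eps)\omega N}.
\]
Fix $0<r<\omega$. Choose $q$ with $d/q\in(d/2,d-1)$ close to $k$. Then $q<2$, and the dual exponent $q'$ lies in $(2,d)$. Since $\log\|a^N\xi\|=O(N)$, for all large $N$ we have
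\begin{equation}\label{eq:gamma}
\|D_{a^N}\|_{L^q}\leq\E\|a^N\xi\|^{-d/q}\leq\gamma,\qquad\|T_{a^N}\|_{\cH^\perp}\leq\gamma,\qquad\text{where }\gamma=e^{-rN}.
\end{equation}
Write $Q=T_{a^N}$. For $f\geq0$ on $X_0$ define
\[
\cN(f)=\inf\big\{\|u\|_2+\gamma\|\tilde\Theta^*u\|_{q'}+\|\phi\|_1+\|\phi\|_q\ :\ u\geq0,\ \phi\geq0,\ f\leq u+\theta\phi\big\}.
\]
This is sublinear, with $\cN(1)\leq1$ and $\int f\leq\cN(f)$. By \eqref{eq:hecke} and \eqref{eq:gamma}, $\cN(Qf)\leq\cN(f)$.

\begin{prop}\label{prop:contract}
If $E\subset X_0$ and $m(E)$ is small enough in terms of $N$, then $\cN(1_EQf)\ll\gamma\,\cN(f)$. The implied constant does not depend on $N$.
\end{prop}
\begin{proof}
We first observe that
\begin{equation}\label{eq:solid}
\|\tilde\Theta^*u'\|_{q'}\leq\|\tilde\Theta^*u\|_{q'}+O(\|u\|_2)\qquad\text{if }0\leq u'\leq u .
\end{equation}
Indeed, $u\mapsto\tilde\Theta^*u+\int u$ is a positive operator. So $|\tilde\Theta^*u'|\leq|\tilde\Theta^*u|+\min(|\tilde\Theta^*u'|,\int u)$. The last term is $O(\|u\|_2)$ in both $L^2$ and $L^\infty$.

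It suffices to treat the two kinds of summands in the definition of $\cN$.

\step{The summand $u$} Let $\|u\|_2+\gamma\|\tilde\Theta^*u\|_{q'}\leq1$. Then $\|\tilde\Theta^*Qu\|_{q'}\leq1$ by \eqref{eq:hecke} and \eqref{eq:gamma}. With $\psi=JQu$ we have
\[
Qu=\int u+\Theta\psi+e,\qquad\|e\|_2\leq\gamma,\qquad\|\psi\|_2+\|\hat\psi\|_{q'}\ll1 .
\]
For $M\geq1$ put
\[
\psi_1=\psi1_{|\psi|>M},\qquad\psi_2=\hat\psi1_{|\hat\psi|>M},\qquad\psi_0=\psi-\psi_1-\hat\psi_2 .
\]
Since $q<2<q'$, we can choose $M$, depending only on $N$, so that $\|\psi_1\|_1$, $\|\psi_1\|_q$, $\|\psi_2\|_1$ and $\|\psi_2\|_2$ are at most $\gamma$. Then $\psi_0$ and $\hat\psi_0$ are bounded by $M+1$, and Lemma~\ref{lem:L3} gives $\|\Theta\psi_0\|_3\ll M$.

Let $u'=1_E\max(Qu-\theta|\psi_1|,0)$. Then $1_EQu\leq u'+\theta|\psi_1|$ and
\[
u'\leq1_E(2+|\Theta\psi_0|)+|\Theta\hat\psi_2|+|e| .
\]
So $\|u'\|_2\ll M\,m(E)^{1/6}+\gamma\ll\gamma$. As $0\leq u'\leq Qu$, inequality \eqref{eq:solid} gives $\|\tilde\Theta^*u'\|_{q'}\ll1$. Hence $\cN(1_EQu)\ll\gamma$.

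\step{The summand $\theta\phi$} Let $\|\phi\|_1+\|\phi\|_q\leq1$. Write $D_{a^N}\phi=\phi'+\phi''$, where $\phi'$ is the restriction to the set on which $D_{a^N}\phi>\gamma$. By \eqref{eq:gamma}, the norms $\|\phi'\|_1$, $\|\phi'\|_q$, $\|\phi''\|_q$ and $\|\phi''\|_2$ are at most $\gamma$. Also $\|\phi''\|_1\leq1$.

Now $1_EQ\theta\phi\leq u'+\theta\phi'$ with $u'=1_E\theta\phi''$, and $\|u'\|_2\ll\gamma+m(E)^{1/2}\ll\gamma$. The Hausdorff--Young inequality gives
\[
\|\tilde\Theta^*\theta\phi''\|_{q'}=\|\cZ\widehat{\phi''}\|_{q'}\ll\|\phi''\|_q\leq1 .
\]
So $\|\tilde\Theta^*u'\|_{q'}\ll1$ by \eqref{eq:solid}. Hence $\cN(1_EQ\theta\phi)\ll\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $E\subset X_0$ be small and $w=1+\gamma^{-1}1_E$. By Proposition~\ref{prop:contract}, $\int(wQ)^j1\dif m\leq C^j$, with $C$ independent of $N$. Take $K\subset K_0$ as in \S\ref{sec:standing}. For $f\geq0$ on $X_0$ we have $T^Nf\leq[K_0:K]Qf$. H\"older's inequality and property (M) give
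\[
\int e^{rS_{jN}1_E}\dif m\leq\int(wT^N)^j1\dif m\leq(C[K_0:K])^j .
\]
Taking $N$ large proves \eqref{eq:rare}. For general $\Gamma$ and $K\subset K_0$, replace $E$ by its image in $X_0$. This multiplies its measure by a bounded factor. The action of $\SL_d(\R)$ on $Y$ is mixing, and hence mixing of all orders \cite{Moz}. So Proposition~\ref{prop:amplify} gives $r_*\geq\omega$.

Conversely, let $E$ be the set of lattices with a nonzero vector of length at most $\eps$. The lattice $x(y)\cap x(a^ny)$ has covolume $e^{\omega n}$ and lies in $x(a^iy)$ for $0\leq i\leq n$. After rescaling it is Haar distributed. By \eqref{eq:rogers} for $l=1,2$, it has a nonzero vector of length at most $\eps$ with probability $\gg\eps^de^{-\omega n}$. Lemma~\ref{lem:reduce}(b) gives $r_*\leq\omega$.
\end{proof}

\section{High Entropy on Compact Spaces}
We return to a general $G$.

\subsection{Entropy Deficits}
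Let $\mu$ be a probability measure on a $G$-space. Write $L\mu$ for its average over a compact subgroup $L$. For $L'$ open in $L$ let
\[
\Delta_\mu(L',L)=D(L'\mu\,\|\,L\mu)\in[0,\log[L:L']],
\]
where $D$ is relative entropy. This is convex in $\mu$ and does not increase under equivariant maps. On a compact space it is weak-$*$ lower semicontinuous. The density $\dif(L'\mu)/\dif(L\mu)$ is $L'$-invariant, so $\Delta_\mu$ is additive along chains of subgroups. Put
\[
\delta^+(\mu)=\Delta_\mu(a^{-1}K^+a,K^+),\qquad\delta^-(\mu)=\Delta_\mu(K^-,a^{-1}K^-a).
\]
Suppose that $\mu$ is $a$-invariant and $b\in\Lambda$. Comparing $K^\pm$ and $b^{-1}K^\pm b$ with their intersection, and using additivity, gives $\delta^\pm(b\mu)=\delta^\pm(\mu)$.

\begin{thm}\label{thm:gap}
Let $\Omega$ be a compact metrizable $G$-space with no $G$-invariant probability measure. Every $a$-invariant probability measure $\mu$ on $\Omega$ satisfies $\delta^+(\mu)+\delta^-(\mu)\geq2\kappa(a)$.
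\end{thm}

\subsection{A Lemma on Brackets}

\begin{lem}\label{lem:lie}
Let $\fs_\alpha\subseteq\fe_\alpha\subseteq\fg_\alpha$, $\alpha\in\Phi$, be subspaces. Suppose that $[\fe_\alpha,\fe_\beta]\subseteq\fs_{\alpha+\beta}$ whenever $\alpha$ and $\beta$ are linearly independent. If the $\fe_\alpha$ generate $\fg$, then $\fs_\alpha=\fg_\alpha$ for all $\alpha$.
\end{lem}
\begin{proof}
Consider Lie monomials whose letters lie in the spaces $\fe_\alpha$. Call one \emph{mixed} if the weights of its letters are not all on one line. The mixed monomials span an ideal. If it were zero, the letters on each line would generate an ideal. That ideal is proper because the rank is at least two, so all $\fe_\alpha$ would vanish. Hence the mixed monomials span $\fg$. We show by induction on length that a mixed monomial of weight $\gamma\neq0$ lies in $\fs_\gamma$.

For a line $\ell$, a letter on $\ell$ maps $\bigoplus_{\beta\notin\ell}\fe_\beta$ into $\bigoplus_{\beta\notin\ell}\fs_\beta$. Suppose that our monomial has a letter on $\ell=\R\gamma$. By the Leibniz rule such letters can be absorbed into the others. This leaves a sum of shorter monomials with all letters off $\ell$. They have weight $\gamma$, so they are mixed, and induction applies.

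Otherwise, by the Jacobi identity, we may assume that the monomial is $[x,y]$, with $x$ a letter of weight $\alpha\notin\R\gamma$. The weight $\gamma-\alpha$ of $y$ is independent of $\alpha$. If $y$ is mixed, it lies in $\fe_{\gamma-\alpha}$ by induction, and we are done. If not, apply the remark above to the line $\R(\gamma-\alpha)$, once for each letter of $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
The two middle steps are the arguments of \cite{EK}; see also \cite[\S\S8--9]{EL}. We give them because $\Omega$ is not homogeneous.

\step{Reductions} The group $G$ has a torsion-free cocompact lattice $\Gamma_0$ \cite{BH}. Taking the product with $G/\Gamma_0$ and its Haar measure does not change $\delta^\pm$. So we may assume that compact subgroups, and hence unipotent ones, act freely. Then
\begin{equation}\label{eq:cond}
\Delta_\mu(L',L)=\int\log\big([L:L']\,\mu_{Lx}(L'x)\big)\dif\mu(x),
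\end{equation}
where $\mu_{Lx}$ is the conditional measure on the orbit $Lx$.

Averaging over $\Lambda$ and passing to a limit does not increase $\delta^\pm$. So we may assume that $\mu$ is $\Lambda$-invariant. Limits of backward and forward Birkhoff averages of continuous functions are constant on $U^+$-orbits and $U^-$-orbits respectively. Hence the $\Lambda$-ergodic components have the same conditional measures on these orbits as $\mu$. By \eqref{eq:cond} we may assume that $\mu$ is $\Lambda$-ergodic.

A measurable $\Lambda$-equivariant family of subspaces of $\fg$ is then constant and graded by weights. Indeed, for $b\in\Lambda$ the eigenvalues of $\operatorname{Ad}b$ are powers of $p$. So every orbit on the Grassmannian converges to a fixed point, and Poincar\'e recurrence applies.

\step{Product structure} Let $V$ be a unipotent group normalized by $A$. The conditional measures on the orbits of its compact open subgroups glue to leafwise measures $\mu_x^V$ on $V$, defined up to scalars. On a conull set they contain $e$ in their support, are $\Lambda$-equivariant, and satisfy $\mu_x^V\propto\mu^V_{vx}v$. Let $U_\alpha$ be the group of the ray through $\alpha$, and write $\mu_x^\alpha$ for its leafwise measures.

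Let $V$ correspond to the roots in a pointed convex cone, and let $\alpha$ span an extreme ray of the cone they generate. Then $V=U_\alpha\ltimes V'$, and some $b\in\Lambda$ centralizes $U_\alpha$ and contracts $V'$. We claim that
\begin{equation}\label{eq:product}
\mu_x^V\propto\mu_x^\alpha*\mu_x^{V'} .
\end{equation}
Let $x$ and $y=uvx$ be typical, with $u\in U_\alpha$ and $v\in V'$. The points $b^nx$ and $b^ny$ return together infinitely often to a compact set on which $\mu^\alpha_\bullet$ is continuous. Along a subsequence they converge to some $x_0$ and $ux_0$. Thus $\mu_x^\alpha\propto\mu_y^\alpha u$. So the conditional measures of $\mu_x^V$ on the cosets $U_\alpha v$ are all $\mu_x^\alpha v$, which means that $\mu_x^V=\mu_x^\alpha*\nu$ for a measure $\nu$ on $V'$. Conditioning on $uV'$ gives $u\nu\propto\mu_y^{V'}uv$. Hence
\[
\mu_y^V\propto(\mu_x^\alpha u^{-1})*(u\nu v^{-1}u^{-1})\propto\mu_y^\alpha*\mu_y^{V'},
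\]
which proves \eqref{eq:product}.

\step{Commutators} Let $I$ be the stabilizer of $\mu$ and let $\fs$ be its Lie algebra. As $I$ is closed and contains $\Lambda$, the algebra $\fs$ is graded, and $I\cap V=\exp(\fs\cap\operatorname{Lie}V)$ for $V$ as above. The Lie algebra generated by $\log\supp\mu_x^\alpha$ is constant and graded. Let $\fe_\alpha$ be its part in $\fg_\alpha$. Since $I\cap U_\alpha$ preserves $\mu_x^\alpha$, it lies in the support. So $\fs_\alpha\subseteq\fe_\alpha$.

Let $\alpha,\beta$ be linearly independent, and let $V'$ correspond to the roots strictly between them. Applying \eqref{eq:product} in both orders gives
\[
\mu_x^\alpha*\mu_x^\beta*\mu_x^{V'}\propto\mu_x^\beta*\mu_x^\alpha*\mu_x^{V'} .
\]
Compare the two sides on the cosets of $V'$. By continuity, $uv\mu_x^{V'}=c\,vu\mu_x^{V'}$ for all $u\in\supp\mu_x^\alpha$ and $v\in\supp\mu_x^\beta$, with $c$ independent of $u,v$. Taking $u=v=e$ gives $c=1$. So $u^{-1}v^{-1}uv$ lies in the left stabilizer $I_x<V'$ of $\mu_x^{V'}$.

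The Lie algebra $\mathfrak i$ of $I_x$ is constant, and $I_x$ is an open subgroup of $\exp\mathfrak i$. Recurrence under an element of $\Lambda$ that expands $V'$ forces $I_x=\exp\mathfrak i$. Thus $I_x$ is constant and preserves $\mu$. We conclude that $u^{-1}v^{-1}uv\in I\cap V'$.

Apply this also to the pairs $(\alpha,\gamma)$ and $(\beta,\gamma)$, for the roots $\gamma$ of $V'$. It shows that $u$ and $v$ normalize $I\cap V'$. They commute modulo this group, so their logarithms commute modulo its Lie algebra. Therefore $[\fe_\alpha,\fe_\beta]\subseteq\fs_{\alpha+\beta}$.

\step{Conclusion} Let $\fh$ be generated by $\mathfrak a$ and the $\fe_\alpha$. Suppose that $\fh=\fg$. Then the $\fe_\alpha$ generate a nonzero ideal, which is $\fg$. By Lemma~\ref{lem:lie}, $I$ contains all root groups. These generate $G$ \cite[Theorem 7.6]{PR}, contrary to the hypothesis on $\Omega$. So $\fh\neq\fg$.

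By \eqref{eq:product}, $\mu_x^{U^+}$ is supported on $H^+=\exp(\fh\cap\operatorname{Lie}U^+)$. So $\mu_{K^+x}$ charges at most $[K^+\cap H^+:a^{-1}K^+a\cap H^+]$ orbits of $a^{-1}K^+a$. Now \eqref{eq:cond} gives $\delta^+(\mu)\geq\delta^+(\fh)$. In the same way $\delta^-(\mu)\geq\delta^-(\fh)$.\qed

\section{Hecke Operators on Small Sets}
Together with Proposition~\ref{prop:bernstein}, the following theorem proves Theorem~\ref{thm:B}(a).

\begin{thm}\label{thm:small}
Let $r<\kappa(a)$. For every large $n$ there is $m_0>0$ such that $\|T^n1_E\|\leq e^{-rn}$ for every ergodic action and every $E\subset X$ with $m(E)\leq m_0$.
\end{thm}
\begin{proof}
We encode small sets in a compact space and apply Theorem~\ref{thm:gap}.

\step{The compact space} By property (T) there are $g_1,\dots,g_l\in G$ and $C_0$, independent of $Y$, such that $m(F)\leq C_0\sum_jm(g_jF\triangle F)$ for all $F\subset X$ with $m(F)\leq\frac12$. Fix such an $F$. Integrating over level sets gives
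\[
\|f\|_1\leq C_0\sum_j\|f\circ g_j^{-1}-f\|_1
\]
for all $f\in L^1(X)$ supported in $F$. By the Hahn--Banach theorem there are functions $h_j\colon Y\to[-C_0,C_0]$ with $\int f=\sum_j\int h_j\cdot(f\circ g_j^{-1}-f)$ for all such $f$. We may average the $h_j$ over $K'=K\cap\bigcap_jg_jKg_j^{-1}$.

Let $\Omega'$ be the compact space of maps $\omega\colon K'\backslash G\to[-C_0,C_0]^l$, with $G$ acting by right translation. The function
\[
\Psi(\omega)=\sum_j\int_K\big(\omega_j(g_jk)-\omega_j(k)\big)\dif k
\]
is continuous, and its integral against any $G$-invariant measure is zero. So the closed invariant set $\Omega=\{\omega:\Psi(g\omega)=1\text{ for all }g\}$ has no $G$-invariant probability measure. On the other hand, $\pi_F(y)(g)=(h_j(gy))_j$ defines an equivariant map $\pi_F\colon Y\to\Omega'$ with $\Psi\circ\pi_F=1$ almost everywhere on $F$.

\step{The measure} Suppose that $\|T^n1_E\|>e^{-rn}$. Then there are bounded unit vectors $f,g\geq0$ in $L^2(X)$, with $f$ supported in $E$, such that $Z=\int g\cdot(f\circ a^n)\dif m>e^{-rn}$. Let $\mu$ have density $g\cdot(f\circ a^n)/Z$, and put $L=a^{-n}Ka^n$. Jensen's inequality gives
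\[
\int\log g^2\dif\mu\leq D(K\mu\,\|\,m),\qquad\int\log(f\circ a^n)^2\dif\mu\leq D(L\mu\,\|\,m).
\]
The left sides add up to $2D(\mu\,\|\,m)+2\log Z$. Hence $D(\mu\,\|\,K\mu)+D(\mu\,\|\,L\mu)\leq2rn$.

Since $\mu$ is invariant under $K\cap L$, these two terms equal $\Delta_\mu(a^{-n}K^+a^n,K^+)$ and $\Delta_\mu(K^-,a^{-n}K^-a^n)$. By additivity they are the sums $\sum_{i=0}^{n-1}\delta^\pm(a^i\mu)$. By convexity, $\bar\mu=\frac1n\sum_{i=0}^{n-1}a^i\mu$ satisfies
\[
\delta^+(\bar\mu)+\delta^-(\bar\mu)\leq2r .
\]

\step{The limit} Suppose that the theorem fails. Then for infinitely many $n$ we can do this with $m(E)$ as small as we like. Let $B_n=KB_n$ be compact open sets increasing to $G$, and let $F=B_n\bigcup_{i=0}^na^{-i}E$. Choose $E$ so small that $m(F)\leq\frac12$. For each $g\in G$ and all large $n$, the measure $(\pi_F)_*\bar\mu$ is supported on $\{\Psi\circ g=1\}$. Any limit of these measures is therefore an $a$-invariant probability measure on $\Omega$ with $\delta^++\delta^-\leq2r$. This contradicts Theorem~\ref{thm:gap}.
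\end{proof}

\section{Optimality for Split Groups}
We prove Theorem~\ref{thm:B}(b) by means of Lemma~\ref{lem:reduce}(b). After conjugating $a$, we may assume that $A$ comes from a $\Q$-split torus and that $a$ is dominant. The minimum defining $\kappa=\kappa(a)$ is attained by a maximal subalgebra. This is parabolic or reductive \cite[\S10]{Bou}. In the second case it is semisimple, since it contains a Cartan subalgebra.

Write $G_S=G'\times G$ and $K_n=K\cap a^{-n}Ka^n$. Let $\mathbf H$ be the connected $\Q$-subgroup with Lie algebra $\fh\supseteq\mathfrak a$, and let $H=\mathbf H(\Q_p)$. Counting indices in the root spaces gives
\begin{equation}\label{eq:tube}
\vol\big(K_{\pm n}(K\cap H)\big)\asymp e^{-n\delta^\pm(\fh)}\qquad(n\geq0).
\end{equation}

\subsection{Closed Orbits}
Suppose that the minimizer $\fh$ is semisimple. Then $\delta^+(\fh)=\delta^-(\fh)=\kappa$, and $KH_S\Gamma$ is a closed null subset of $Y$. So $E=OKH_S\Gamma$ has small measure if $O$ is a small compact identity neighbourhood in $G'$. The points of $OK_n(K\cap H)\Gamma$ stay in $E$ for $n$ steps. By \eqref{eq:tube} they have measure $\gg e^{-\kappa n}$.

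\subsection{Choosing a Parabolic Subgroup}
Now let the minimizer be parabolic. Let $\chi$ be the sum of the roots in its nilradical, so that $\chi(a)=\delta^--\delta^+$. Let $\Phi_M$ be the root system of its Levi factor, and let $\rho$ be the half-sum of the positive roots. Then $\frac12(\delta^++\delta^-)$ is the minimum of $(\rho-\nu)(a)$ over the half-sums $\nu$ of the positive systems of $\Phi_M$.

After conjugating by the Weyl group $W$, we may thus assume that one such $\nu$ is dominant. All conjugates of the parabolic under the stabilizer $W_\nu$ are then minimizers. Let $\bar\chi$ be the average of $\chi$ over $W_\nu$. We claim that we can arrange $\bar\chi(a)=0$.

Suppose that the parabolic is conjugate to its opposite. Then some $w\in W$ sends $\chi$ to $-\chi$. After multiplication by an element of the Weyl group $W_M$ of $\Phi_M$, it fixes $\nu$. So $\bar\chi=0$.

Outside types $A$ and $E_6$, the only other maximal parabolics have Levi factor $A_{n-1}$ in $D_n$, with $n\geq5$ odd. They have $\nu=(\frac{n-1}2,\frac{n-1}2,\dots,1,1,0)$. Its partial sums are at most those of $(n-2,\dots,1,0,0)$, which belongs to the Levi factor $D_{n-1}$. So we may use that parabolic instead.

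Finally, suppose that the longest element $w_0$ inverts $a$. Take $w\in W_M$ with $w\nu=-\nu$. It fixes $\chi$ and normalizes $W_\nu$, so it fixes $\bar\chi$. Since $w_0w\nu$ is dominant, $w_0w\in W_\nu$. Hence $w_0\bar\chi=\bar\chi$, and $\bar\chi(a)=0$. This proves the claim.

The group $W_\nu$ is generated by simple reflections. So either some minimizer has $\chi(a)=0$, or there are minimizers $\mathbf P_1,\mathbf P_2$ and a simple root $\gamma$ with
\[
\chi_1=s_\gamma\chi_2,\qquad\chi_1(a)>0>\chi_2(a).
\]

\subsection{Cusp Excursions}
Consider the second case. Let $v$ be a rational vector spanning the top exterior power of the nilradical of $\mathbf P_2$. Use a $K$-invariant norm at $p$. Let $E$ be the image in $Y$ of
\[
\Big\{g\in G_S:\prod_{w\in S}\|g_wv\|_w\leq\eps\Big\}.
\]
For fixed $g$ the product is bounded below on $g\Gamma$. So $m(E)\to0$ as $\eps\to0$.

We have $\gamma(a)>0$ and $U_{-\gamma}<P_2$. Take $e\neq u\in U_\gamma$ and write $u=u'\dot s u''$, with $u',u''\in U_{-\gamma}$ and $\dot s$ representing $s_\gamma$. Put
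\[
P=uP_2u^{-1}=u'P_1u'^{-1}.
\]
The elements $a^iu'a^{-i}$ and $a^{-i}ua^i$ tend to $e$ as $i\to\infty$. For large $R$ let $n_j=\lfloor R/|\chi_j(a)|\rfloor$. Then $\|a^iuv\|_p\ll e^R$ for $-n_2\leq i\leq n_1$. The same bound holds for $a^ikuv$ if $k$ lies in
\[
B=K_{n_1}(K\cap P)\cap K_{-n_2}(K\cap P).
\]
These two sets are left invariant under $K^0K^-$ and $K^+K^0$ respectively, so they are independent in $K$. Conjugation by $u'$ changes $K_{n_1}$ by a bounded index, and conjugation by $u$ does the same to $K_{-n_2}$. So \eqref{eq:tube} gives $\vol(B)\gg\exp(-n_1\delta^+_1-n_2\delta^-_2)$, where $\delta_j^\pm=\delta^\pm(\operatorname{Lie}P_j)$.

Let $\mathfrak S\subset\mathbf G(\R)$ be a Siegel set for a Borel subgroup of $\mathbf P_2$. For fixed $c>0$, the part of $\mathfrak S$ where $\|g_\infty v\|\leq ce^{-R}$ has volume $\gg e^{-R}$. Take its product with $Bu$ and with fixed compact open subgroups at the other places. This product maps to $Y$ with bounded multiplicity, by the Siegel property \cite[\S15]{Bo}. For small $c$, its image stays in $E$ from time $-n_2$ to time $n_1$. The image has measure
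\[
\gg\exp(-R-n_1\delta_1^+-n_2\delta_2^-)\gg e^{-\kappa(n_1+n_2)},
\]
because $\delta_1^++\frac12|\chi_1(a)|=\delta_2^-+\frac12|\chi_2(a)|=\kappa$.

In the first case the same construction works with $u=e$, $R=n_2=0$ and $n_1$ arbitrary. This completes the proof of Theorem~\ref{thm:B}.\qed

\section{Effective Rigidity and Non-Escape of Mass}\label{sec:rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $\delta=h_m(a)-h_\mu(a)$ and $I(t)=t^2/(C\sigma^2+|t|/r)$. The stated inequality follows from
\begin{equation}\label{eq:rate}
I(\mu(\varphi)-m(\varphi))\leq\delta .
\end{equation}
By approximation in $L^2(\mu+m)$ we may assume that $\varphi$ is continuous and compactly supported. Since $I$ is convex, we may assume that $\mu$ is ergodic. Say $t=\mu(\varphi)-m(\varphi)>0$; the other sign is treated in the same way.

Write $a^k=a_0c$ as in \S\ref{sec:standing}. Shrink $K$ so that it fixes $S_k\varphi$ and factors as $K^+K^0K^-$. Intersecting its conjugates under the powers of $c$, we may also assume that $c$ normalizes it. Let $n$ be a multiple of $k$ and $K_n=K\cap a^{-n}Ka^n$. The entropy of $\mu$ equals its entropy along $U^+$ \cite[Theorems 7.6 and 7.9]{EL}. In our notation this says that $\Delta_\mu(a^{-n}K^+a^n,K^+)=n\delta$. Averaging both measures over $K_n$ gives $\Delta_\mu(K_n,K)\leq n\delta$.

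Let $\nu$ be the convolution of $\mu$ with a bump function close to the identity in $G'$. By convexity $\Delta_\nu(K_n,K)\leq n\delta$. Also $K\nu$ is absolutely continuous. Let $\nu'$ be the normalized restriction of $\nu$ to a $K$-invariant set of measure at least $1-\eps$ on which the density of $K\nu$ is bounded. Then
\[
D(K_n\nu'\,\|\,m)\leq O(1)+n\delta/(1-\eps).
\]
The set $B_n=\{S_n\varphi\geq n(m(\varphi)+t-\eps)\}$ is $K_n$-invariant. If the bump is narrow enough, the ergodic theorem gives $\nu'(B_n)\to1$. By \eqref{eq:adm},
\[
D(K_n\nu'\,\|\,m)\geq\nu'(B_n)\log\frac1{m(B_n)}-\log2\geq n\,I(t-\eps)-o(n).
\]
Letting $n\to\infty$ and then $\eps\to0$ proves \eqref{eq:rate}.

For the singular part, take $\varphi$ to be the indicator of a null set, so that $\sigma=0$. For escape of mass, take continuous compactly supported $\varphi$ increasing to $1$, so that $\sigma\to0$. In both cases let $r\to r_*$.
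\end{proof}

\end{document}
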